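\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[textheight=220mm,textwidth=150mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\def\Br{{\rm Br}}
\def\Hom{{\rm Hom}}
\def\NS{{\rm NS}}
\def\HH{{\rm H}}
\def\UU{{\rm U}}
\def\EE{{\rm E}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\e{\varepsilon}
\def\si{\sigma}

\title{Descending Brauer classes\\ from Kummer surfaces to Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Skorobogatov and Valloni, each Brauer class of order 2 on a complex
Kummer surface is pulled back from an Enriques quotient. We give a short proof in which
one formula replaces their case-by-case construction of lattice embeddings.
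The same formula determines all K3 surfaces of Picard rank at least 17 with this property.
\end{abstract}

\section{Introduction}

All surfaces in this note are complex and projective. Let $X$ be a K3 surface with a
fixed point free involution $\si$, and let $\pi\colon X\to S=X/\si$ be the resulting
{\em Enriques quotient}. The group $\Br(S)$ has a single non-zero element $b_S$.
In answer to a question of J.-L.~Colliot-Th\'el\`ene, A.~Beauville \cite{Bea09} expressed
$\pi^*(b_S)$ in terms of the action of $\si$ on $\HH^2(X,\Z)$. One can then fix $X$ and
ask which elements of $\Br(X)[2]$ are obtained as $\si$ varies.

The existence of at least one Enriques quotient is governed by a criterion of J.H.~Keum,
who verified it for all Kummer surfaces \cite{K}. For other K3 surfaces the criterion was
made explicit by A.S.~Sert\"oz \cite{S} and by S.~Brandhorst, S.~Sonel and D.C.~Veniani
\cite{BSV}. H.~Ohashi \cite{Oha07, Oha09} listed the Enriques quotients of very general
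Kummer surfaces of product and of Jacobian type. A.N.~Skorobogatov and D.~Valloni
\cite[Thm.~A]{SV} strengthened Keum's theorem by prescribing the Brauer class.

\medskip

\noindent{\bf Theorem A} (Skorobogatov, Valloni). {\em
Any element of order $2$ in the Brauer group of a Kummer surface $X$ equals $\pi^*(b_S)$
for some Enriques quotient $\pi\colon X\to S$.}

\medskip

They reduce this to finding a primitive embedding of the transcendental lattice $T(X)$
into $N=\UU\oplus\UU(2)\oplus\EE_8(2)$ under which a certain character $\e\colon N\to\Z/2$
restricts to the given class. Following Keum, they then use Morrison's classification of
the possible lattices $T(X)$, treat the Picard ranks $17$, $18$, $19$, $20$ separately,
and go through the characters of $T(X)$ up to symmetry. This takes twenty-five explicit
embeddings.

Our purpose is to prove Theorem A without the classification and without cases.
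We keep the reduction of \cite{SV}. The new step is to lift the Brauer class to an integral
linear form on $T(X)$ and to subtract a multiple of its square from the quadratic form.
For a suitable lift the result is, after rescaling, an even hyperbolic lattice of rank at
most 5. {\em Any} primitive embedding of this lattice into the unimodular lattice
$\UU\oplus\EE_8$ solves the problem, with no condition left to satisfy. Such an embedding
exists by the same general theorem of Nikulin that is used in \cite[Lemma~3.1]{SV} for
embeddings into $\EE_8$.

The argument uses so little about Kummer surfaces that it also gives the following result.
For Picard rank at least 17, this answers the question in the introduction of \cite{SV}
of when all classes of order 2 descend.

\medskip

\noindent{\bf Theorem B}. {\em
For a K3 surface $X$ of Picard rank at least $17$ the following are equivalent:

\smallskip

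{\rm (i)} each element of order $2$ in $\Br(X)$ equals $\pi^*(b_S)$ for some Enriques
quotient $\pi\colon X\to S$;

{\rm (ii)} $(x^2)$ is divisible by $4$ for all $x\in T(X)$.}

\medskip

The implication (i)$\Rightarrow$(ii) is already in \cite[Cor.~2.7]{SV}.
Condition (ii) also holds for some surfaces that are not Kummer, see Remark \ref{nonK}.

Section \ref{pre} states the theorems of Beauville, Keum and Ohashi and derives from them the
reduction to lattices. The embedding is constructed in Section \ref{kumm}, where both
theorems are proved. No result of \cite{SV} is assumed.

\section{Lattices and Enriques quotients} \label{pre}

Lattices are integral and non-degenerate, and $L(m)$ is obtained from $L$ by multiplying
the form by $m$. The form identifies $L^*=\Hom(L,\Z)$ with a subgroup of $L_\Q=L\otimes\Q$.
An embedding of lattices is {\em primitive} if its cokernel is torsion-free or, equivalently,
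if it has a left inverse as a homomorphism of abelian groups.

The hyperbolic plane $\UU$ has a basis $e,f$ of isotropic vectors with $(e.f)=1$, and
the root lattice $\EE_8$ is taken to be negative definite. Put
$$E=\UU\oplus\EE_8,\qquad N=\UU\oplus E(2).$$
In $N$ the letters $e,f$ always refer to the first summand. Define
$$\e\colon N\to\Z/2,\qquad \e(x)=\big(x.(e+f)\big)\bmod 2.$$
The next lemma condenses the parity arguments of \cite[Lemmas~2.1--2.3]{SV};
compare also \cite[Cor.~5.6]{Bea09}.

\begin{lem} \label{par}
If $y\in N$ and $(y^2)\equiv 2\bmod 4$, then $\e(x)=(x.y)\bmod 2$ for all $x\in N$.
\end{lem}
{\em Proof.} Let $y=ce+df+w$ with $w\in E(2)$. As $E$ is even, $(y^2)\equiv 2cd\bmod 4$,
so $c$ and $d$ are odd. Thus $y-(e+f)$ lies in $2\UU\oplus E(2)$, and its product with any
element of $N$ is even. $\Box$

\medskip

For a K3 surface $X$ of Picard rank $\rho$, the lattice
$T(X)=\NS(X)^\perp\subset\HH^2(X,\Z)$ is even of signature $(2,20-\rho)$.
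We use the standard identification \cite[\S2]{Bea09}
$$\Br(X)[2]=\Hom(T(X),\Z/2).$$
Suppose that $\pi\colon X\to S=X/\si$ is an Enriques quotient. There is an isometry
\begin{equation} \label{std}
\HH^2(X,\Z)\cong E\oplus E\oplus\UU
\end{equation}
under which $\si^*(u,v,w)=(v,u,-w)$ and $\pi^*\HH^2(S,\Z)$ is the diagonal of $E\oplus E$,
see \cite[(5.1)]{Bea09}. Hence the anti-invariant sublattice $N_\si\subset\HH^2(X,\Z)$ is
isometric to $N$. It contains $T(X)$, because the classes coming from $S$ are algebraic.
Any isometry $\psi\colon N_\si\to N$ will be called a {\em marking} of the Enriques quotient.

\begin{theo}[Beauville] \label{B}
For an Enriques quotient $\pi\colon X\to S$ with a marking $\psi$, the class $\pi^*(b_S)$
is the character $x\mapsto\e(\psi(x))$ of $T(X)$.
\end{theo}
{\em Proof.} By \cite[Prop.~3.4 and 5.3]{Bea09}, $\pi^*(b_S)$ is the character
$x\mapsto (x.y)\bmod 2$, where $y=(0,0,e+f)$ in the decomposition (\ref{std}).
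Since $y\in N_\si$ and $(y^2)=2$, we can apply Lemma \ref{par} to $\psi(y)$. $\Box$

\medskip

The second geometric input is Keum's criterion, which rests on the Torelli theorem for K3
surfaces and on Horikawa's description of the periods of Enriques surfaces.

\begin{theo}[Keum, Ohashi] \label{KO}
Let $X$ be a K3 surface of Picard rank at least $12$, and let $i\colon T(X)\hookrightarrow N$
be a primitive embedding. If no vector of square $-2$ in $N$ is orthogonal to $i(T(X))$, then
$i$ is the restriction of a marking of an Enriques quotient of $X$.
\end{theo}
{\em Proof.} This is \cite[Thm.~1]{K}. For the form that keeps track of $i$ see
\cite[Prop.~2.1]{Oha09} and the discussion preceding it. $\Box$

\medskip

Together these statements give the reduction found in \cite[Cor.~2.6 (i)]{SV}.

\begin{cor} \label{red}
Let $X$ be a K3 surface of Picard rank at least $12$, and let $\alpha\in\Br(X)[2]$ be non-zero.
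If $\alpha=\e\circ i$ for a primitive embedding $i\colon T(X)\hookrightarrow N$, then
$\alpha=\pi^*(b_S)$ for some Enriques quotient $\pi\colon X\to S$.
\end{cor}
{\em Proof.} Choose $x\in T(X)$ with $\alpha(x)=1$. By Lemma \ref{par}, the product of $i(x)$
with any vector of square $-2$ in $N$ is odd, hence non-zero. Now apply Theorem \ref{KO} and then
Theorem \ref{B}. $\Box$

\section{Kummer surfaces} \label{kumm}

We need one standard fact about unimodular lattices.

\begin{theo}[Nikulin] \label{Nik}
An even lattice of signature $(1,n-1)$ with $n\leq 5$ embeds primitively into $E$.
\end{theo}
{\em Proof.} By \cite[Thm.~1.12.4]{N}, an even lattice of signature $(t_+,t_-)$ embeds
primitively into some even unimodular lattice of signature $(l_+,l_-)$ whenever
$$l_+\equiv l_-\bmod 8,\qquad t_+\leq l_+,\qquad t_-\leq l_-,\qquad 2(t_++t_-)\leq l_++l_-.$$
Take $(l_+,l_-)=(1,9)$. The only even unimodular lattice of this signature is $E$, see
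\cite[Ch.~V]{Se}. $\Box$

\begin{prop} \label{emb}
Let $T$ be a lattice of signature $(2,n-2)$ with $n\leq 5$, in which all squares $(x^2)$
are divisible by $4$. For every homomorphism $\alpha\colon T\to\Z/2$ there is a primitive
embedding $i\colon T\hookrightarrow N$ such that $\e\circ i=\alpha$.
\end{prop}
{\em Proof.} Lift $\alpha$ to $a\in T^*$, so that $\alpha(x)=(a.x)\bmod 2$. After adding to $a$
a large even multiple of a vector of positive square in $T$, we have $(a^2)>1/4$.
Let $L$ be the abelian group $T$ with the new form
$$\langle x,y\rangle=\tfrac12(x.y)-2(a.x)(a.y).$$
We have $\langle x,x\rangle\in 2\Z$ for all $x\in T$, so this form is integral and even.
The decomposition $T_\Q=\Q a\oplus a^\perp$ is orthogonal for both forms. On $a^\perp$ the new
form is half the old one, so it has signature $(1,n-2)$ there, whereas
$$\langle a,a\rangle=\tfrac12(a^2)\big(1-4(a^2)\big)<0.$$
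Thus $L$ is an even lattice of signature $(1,n-1)$, and Theorem \ref{Nik} gives a primitive
embedding $j\colon L\hookrightarrow E$. Define
$$i\colon T\longrightarrow N=\UU\oplus E(2),\qquad i(x)=(a.x)\,(e+2f)+j(x).$$
The vector $e+2f$ has square $4$, hence
$$\big(i(x).i(y)\big)=4(a.x)(a.y)+2\langle x,y\rangle=(x.y).$$
The projection $N\to E(2)$ followed by a left inverse of $j$ is a left inverse of $i$, so $i$
is a primitive embedding. Finally, $\e(e+2f)=1$ and $\e$ vanishes on $E(2)$, so
$\e(i(x))=(a.x)\bmod 2=\alpha(x)$. $\Box$

\subsubsection*{Proof of Theorem A}

If $X$ is the Kummer surface of an abelian surface $A$, then $T(X)\cong T(A)(2)$, see
\cite[Prop.~4.3]{M}. Here $T(A)$ is the orthogonal complement to $\NS(A)\neq 0$ in the even
lattice $\HH^2(A,\Z)$ of rank $6$. Therefore $T(X)$ has rank at most $5$, so that the Picard
rank of $X$ is at least $17$, and all squares in $T(X)$ are divisible by $4$.
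The theorem follows from Proposition \ref{emb} and Corollary \ref{red}. $\Box$

\subsubsection*{Proof of Theorem B}

Since $T(X)$ has rank at most $5$, Proposition \ref{emb} and Corollary \ref{red} show that
(ii) implies (i). If (ii) fails, choose $x\in T(X)$ with $(x^2)\equiv 2\bmod 4$.
Then $x\notin 2T(X)$, so $\alpha(x)=1$ for some $\alpha\in\Br(X)[2]$. For any Enriques quotient
with a marking $\psi$, Lemma \ref{par} with $y=\psi(x)$ gives $\e(\psi(x))=(x^2)\bmod 2=0$.
Thus $\pi^*(b_S)\neq\alpha$ by Theorem \ref{B}, and (i) fails. $\Box$

\begin{rem} \label{nonK}
{\rm By \cite[Cor.~2.10]{M} there are K3 surfaces of Picard rank $18$ with transcendental
lattice $\UU(4)^{\oplus 2}$. They satisfy the conditions of Theorem B but are not Kummer
surfaces. Indeed, an abelian surface $A$ with $T(A)\cong\UU(2)^{\oplus 2}$ would have
$\NS(A)$ of rank $2$ and $\NS(A)^*/\NS(A)\cong T(A)^*/T(A)\cong(\Z/2)^4$, which is impossible.}
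\end{rem}

\begin{thebibliography}{Oha09}

\bibitem[Bea09]{Bea09} A. Beauville. On the Brauer group of Enriques surfaces.
{\em Math. Res. Lett.} {\bf 16} (2009), 927--934.

\bibitem[BSV]{BSV} S. Brandhorst, S. Sonel and D.C. Veniani. Idoneal genera and K3 surfaces
covering an Enriques surface. arXiv:2003.08914.

\bibitem[K]{K} J.H. Keum. Every algebraic Kummer surface is the K3-cover of an Enriques
surface. {\em Nagoya Math. J.} {\bf 118} (1990), 99--110.

\bibitem[M]{M} D.R. Morrison. On K3 surfaces with large Picard number.
{\em Invent. Math.} {\bf 75} (1984), 105--121.

\bibitem[N]{N} V.V. Nikulin. Integral symmetric bilinear forms and some of their applications.
{\em Math. USSR Izv.} {\bf 14} (1980), 103--167.

\bibitem[Oha07]{Oha07} H. Ohashi. On the number of Enriques quotients of a K3 surface.
{\em Publ. Res. Inst. Math. Sci.} {\bf 43} (2007), 181--200.

\bibitem[Oha09]{Oha09} H. Ohashi. Enriques surfaces covered by Jacobian Kummer surfaces.
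{\em Nagoya Math. J.} {\bf 195} (2009), 165--186.

\bibitem[Se]{Se} J.-P. Serre. {\em A course in arithmetic.} Graduate Texts in Mathematics
{\bf 7}, Springer, 1973.

\bibitem[S]{S} A.S. Sert\"oz. Which singular K3 surfaces cover an Enriques surface.
{\em Proc. Amer. Math. Soc.} {\bf 133} (2005), 43--50.

\bibitem[SV]{SV} A.N. Skorobogatov and D. Valloni. Enriques involutions and Brauer classes.
{\em Nagoya Math. J.} {\bf 251} (2023), doi:10.1017/nmj.2022.43.
Statements are numbered as in arXiv:2202.08030 (February 2022).

\end{thebibliography}

\end{document}
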